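\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem} \setlist{nosep}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{\mathsf{d}}
\DeclareMathOperator{\Dist}{\mathsf{D}}
\DeclareMathOperator{\isom}{Isom}
\newcommand*{\X}{X_{\Dist}}
\newcommand*{\R}{\mathbf R}

\title{Hyperbolicity of the curtain model via closest-point projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Petyt--Spriano--Zalloum that the curtain model of a CAT(0) space is uniformly hyperbolic, with CAT(0) geodesics as unparametrised rough geodesics. Both conclusions come from one reverse triangle inequality for closest-point projections, which is proved by joining two chains of curtains.
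\end{abstract}

\maketitle

\section{Introduction}

A productive way to study a space with only some negative curvature is to collapse the rest of it and work with the hyperbolic space that remains. The prototype is the curve graph of a surface \cite{MM}, and CAT(0) cube complexes have counterparts of it built from hyperplanes \cite{Hagen,Genevois}. Petyt, Spriano, and Zalloum extended this picture to all CAT(0) spaces \cite{PSZ}. They replace hyperplanes by \emph{curtains}: preimages of unit segments under closest-point projection to geodesics. Counting pairwise \emph{$L$--separated} curtains between points gives a metric $\dist_L$ on the CAT(0) space $X$ for each integer $L\ge1$, and the \emph{curtain model} is
\[
\X=(X,\Dist), \qquad \Dist=\sum_{L=1}^\infty\lambda_L\dist_L.
\]
Throughout, the weights $\lambda_L\ge0$ are fixed, are not all zero, and satisfy
\[
\mu=\sum_{L=1}^\infty L\lambda_L<\infty.
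\]
This covers every choice of weights allowed in \cite{PSZ}, and also each individual metric $\dist_L$.

The purpose of this article is to give a simpler proof of the main theorem on $\X$, namely \cite[Thm~B]{PSZ}. We prove it in the following explicit form.

\begin{introthm}\label{ithm:main}
Let $X$ be any CAT(0) space.
\begin{enumerate}
\item For all $x,y,z,w\in X$ we have
\[
\Dist(x,y)+\Dist(z,w)\,\le\,\max\{\Dist(x,z)+\Dist(y,w),\ \Dist(x,w)+\Dist(y,z)\}+20\mu.
\]
\item Every geodesic of $X$ becomes a $(1,22\mu)$--quasigeodesic of $\X$ after reparametrisation by an increasing homeomorphism.
\item $\isom X\le\isom\X$.
\end{enumerate}
In particular, $\X$ is hyperbolic, with constants independent of $X$.
\end{introthm}

As in \cite{PSZ}, \emph{hyperbolic} means four-point hyperbolic and weakly roughly geodesic; see Section~\ref{sec:model}.

\subsection{A reverse triangle inequality}

A sum of hyperbolic metrics need not be hyperbolic, so Theorem~\ref{ithm:main} does not follow formally from hyperbolicity of the $\dist_L$. We avoid this difficulty by proving a statement about $\dist_L$ that can be summed.

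\begin{introthm}\label{ithm:reverse}
Let $x,y,p$ be points of a CAT(0) space. If $p$ is the point of $[p,y]$ closest to $x$ in the CAT(0) metric, then for every $L\ge1$,
\[
\dist_L(x,y)\,\ge\,\dist_L(x,p)+\dist_L(p,y)-(3L+7).
\]
\end{introthm}

The hypothesis does not mention $L$ and the conclusion is linear in $\dist_L$, so the same inequality holds for $\Dist$, with error $10\mu$. Adding two instances of it gives the four-point condition. The case where $p$ lies on $[x,y]$ gives the statement about geodesics.

\subsection{Earlier work}

The proof in \cite{PSZ} begins by controlling how geodesics backtrack through curtains. It then estimates distances on triangles using \emph{triangular chains}, finds a coarse centre that serves every $L$, and proves synchronous fellow-travelling. It finishes with a guessing-geodesics criterion for non-geodesic spaces and a passage from thin triangles to the four-point condition. Shlomovich made this route effective \cite{Shlomovich}.

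A more combinatorial proof of the four-point condition is due to Petyt--Zalloum \cite[\S5]{PZ}. It compares the distances between four points with maximal \emph{$\times$--chains} for those points, and treats weighted sums in a further step. Their setting is that of abstract systems of walls, which is more general than ours. For curtains, the argument below needs no configurations of chains for three or four points and no comparison between different values of $L$, and it proves the statement about geodesics at the same time.

Several ideas used here are borrowed. The definitions are those of \cite{PSZ}, which build on Genevois's metrics for cube complexes \cite{Genevois}. The elementary facts in Section~\ref{sec:curtains} are variants of ones in \cite[\S2]{PSZ}, and the trick in Lemma~\ref{lem:shadows} is that of \cite[Lem.~3.1]{PSZ}. Dropping one curtain where two chains join comes from \cite[Lem.~2.12]{PSZ}. Two relatives of Theorem~\ref{ithm:reverse} also appear in that paper: the case $p\in[x,y]$ is \cite[Prop.~3.3]{PSZ}, and the estimate $\dist_L(x,p)\le\dist_L(x,y)+L+3$ is used in \cite[\S9.3]{PSZ} to study boundaries.

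The reverse triangle inequality for projections is a standard \emph{consequence} of hyperbolicity (see \cite[Prop.~2.2]{MT}, for instance), and detecting hyperbolicity through projections to paths goes back at least to Masur--Minsky \cite{MM}. Our contribution is to prove the inequality directly from the definition of $\dist_L$, and to observe that the whole theorem follows from it. No result of the papers just discussed is assumed.

\subsection*{Summary of proof locations}

Theorem~\ref{ithm:reverse} is proved in Section~\ref{sec:reverse}. The three items of Theorem~\ref{ithm:main} are Proposition~\ref{prop:four_point}, Proposition~\ref{prop:rough}, and Lemma~\ref{lem:metric}, respectively.

\section{Curtains and the \texorpdfstring{$L$}{L}--metrics}\label{sec:curtains}

Fix a CAT(0) space $(X,\dist)$, not necessarily proper or complete. We write $[x,y]$ for the geodesic from $x$ to $y$, and $B(x,r)$ for the closed $\dist$--ball. Let $\alpha:I\to X$ be a unit-speed geodesic defined on a closed interval. We need the following standard facts \cite[Prop.~II.2.2, II.2.4]{BH}.
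\begin{itemize}
\item For each $x\in X$, the function $t\mapsto\dist(x,\alpha(t))$ is convex and has a unique minimiser, which we call $f_\alpha(x)$.
\item The map $f_\alpha:X\to I$ is $1$--Lipschitz, and is constant on the geodesic from $x$ to $\alpha(f_\alpha(x))$.
\end{itemize}
Thus every point is joined to $\alpha$ inside its fibre, and so \emph{the preimage of any interval under $f_\alpha$ is connected}.

\subsection{Curtains}

\begin{definition}[Curtain, chain]
A \emph{curtain} is a set $h=f_\alpha^{-1}(P)$, where $\alpha:I\to X$ is a geodesic and $P$ is a closed interval of length one in the interior of $I$. Its \emph{halfspaces} $h^-$ and $h^+$ are the preimages of the two components of $I\smallsetminus P$. It \emph{separates} two sets if they lie in different halfspaces.

A \emph{chain} is a sequence of pairwise disjoint curtains in which every term with two neighbours separates those neighbours. A chain is said to meet a set, or to separate two sets, when each of its members does.
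\end{definition}

The sets $h$, $h^\pm$, and $h\cup h^\pm$ are all connected. Also $h$ is closed and $h^\pm$ are open, so a connected set that misses $h$ lies in a single halfspace. We use these facts freely.

\begin{lemma}[Ordering and counting]\label{lem:order}
Let $x\ne y$, and let $c$ be a set of pairwise disjoint curtains, each separating $x$ from $y$.
\begin{enumerate}
\item $|c|<\dist(x,y)$. \label{item:thick}
\item List $c$ in the order in which a given path from $x$ to $y$ first meets its members. Then each member separates $x$ and the earlier members from $y$ and the later members. In particular, $c$ is a chain. \label{item:order}
\item For each integer $n\ge1$, at most $n$ members of $c$ meet $B(x,n)$. \label{item:ball}
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item:thick} If $h=f_\alpha^{-1}(P)\in c$, then the $1$--Lipschitz map $f_\alpha$ sends $h\cap[x,y]$ onto $P$. Hence $h\cap[x,y]$ has Lebesgue measure at least one in $[x,y]$. These subsets of $[x,y]$ are disjoint, closed, and miss $x$, which gives the bound.

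\eqref{item:order} Name the halfspaces so that $x\in h^-$ and $y\in h^+$ for all $h\in c$. Suppose that the path meets $h$ before $k$. The union of $h$ with the part of the path that first reaches it is connected, contains $x$, and misses $k$, so $h\subset k^-$. Now $k\cup k^+$ is connected, contains $y$, and misses $h$, so $k\subset h^+$.

\eqref{item:ball} Suppose that $m\ge1$ members meet the ball, and let $z\in B(x,n)$ lie in the last of them. The other $m-1$ separate $x$ from $z$, so $m-1<n$ by \eqref{item:thick}.
\end{proof}

\subsection{\texorpdfstring{$L$}{L}--separation}

\begin{definition}[$L$--separated, $L$--metric]
Two disjoint curtains are \emph{$L$--separated} if no chain with more than $L$ members meets both. An \emph{$L$--chain} is a chain of pairwise $L$--separated curtains. Put $\dist_L(x,x)=0$, and for $x\ne y$ put
\[
\dist_L(x,y)=1+\max\{|c|\,:\,c\text{ is a (possibly empty) $L$--chain separating $x$ from $y$}\}.
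\]
\end{definition}

\begin{lemma}\label{lem:metric}
The functions $\dist_L$ and $\Dist$ are $\isom X$--invariant metrics on $X$, and $\Dist\le\mu(1+\dist)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:order}\eqref{item:thick} gives $\dist_L\le1+\dist$, and hence the bound on $\Dist$. For the triangle inequality, let $x,y,z$ be distinct and let $c$ realise $\dist_L(x,y)$. The point $z$ lies in at most one member of $c$, and each of the others separates it from $x$ or from $y$. So $\dist_L(x,z)+\dist_L(z,y)\ge2+(|c|-1)=\dist_L(x,y)$. The other axioms are clear, and all of them pass to the sum $\Dist$. Finally, isometries of $X$ permute the curtains and preserve disjointness and separation.
\end{proof}

We shall test $L$--separation by looking at the \emph{shadow} $f_\alpha(h)$ of a curtain $h$ on an arbitrary geodesic $\alpha$. Since $h$ is connected, its shadow is an interval.

\begin{lemma}[Shadows]\label{lem:shadows}
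The shadows of two $L$--separated curtains on any geodesic $\alpha$ overlap in length at most $L+1$.
\end{lemma}

\begin{proof}
The interior of a longer overlap would contain $L+1$ disjoint closed intervals of length one. Their preimages under $f_\alpha$ would form a chain meeting both curtains.
\end{proof}

\section{The reverse triangle inequality}\label{sec:reverse}

To prove Theorem~\ref{ithm:reverse}, we take an $L$--chain between $x$ and $p$ and another between $p$ and $y$, and consider their shadows on $[p,y]$. With few exceptions, those of the first chain stay close to $p$ and those of the second stay away from $p$. This is enough to join the chains.

\begin{proof}[Proof of Theorem~\ref{ithm:reverse}]
We may assume that $p\notin\{x,y\}$, in which case $x\ne y$. Parametrise $\gamma=[p,y]$ so that $\gamma(0)=p$, and let $f=f_\gamma$. Then
\[
f=0\ \text{ on }[x,p], \qquad\qquad f=\dist(p,\cdot)\ \text{ on }[p,y].
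\]
Let $a$ and $b$ be $L$--chains realising $\dist_L(p,x)$ and $\dist_L(p,y)$, respectively. Write $n=L+1$, and set
\[
a'=\{h\in a\,:\,f(h)\subset[0,n]\text{ and }h\cap B(p,n)=\varnothing\},
\qquad
b'=\{k\in b\,:\,f(k)\subset(n,\infty)\}.
\]

\smallskip\noindent\emph{Few curtains have been discarded.}
Every member of $a$ meets $[x,p]$, so its shadow contains $0$. By Lemma~\ref{lem:shadows}, at most one of these shadows extends beyond $n$. By Lemma~\ref{lem:order}\eqref{item:ball}, at most $n$ members of $a$ meet $B(p,n)$. Hence $|a'|\ge|a|-n-1$.

Similarly, at most $2n$ members of $b$ meet $B(p,2n)$. Each of the others meets $[p,y]$ outside that ball, so its shadow contains a number greater than $2n$. By Lemma~\ref{lem:shadows}, at most one of these shadows also contains $n$, and the rest lie in $(n,\infty)$. Hence $|b'|\ge|b|-2n-1$.

\smallskip\noindent\emph{The remaining curtains form a chain separating $x$ from $y$.}
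A curtain $h\in a'$ misses $[p,y]$, because a point $z\in h\cap[p,y]$ would have $\dist(p,z)=f(z)\le n$. As $h$ separates $x$ from $p$, it separates $x$ from $y$. A curtain $k\in b'$ misses $[x,p]$, because $0\notin f(k)$. As $k$ separates $p$ from $y$, it too separates $x$ from $y$. Moreover, $h$ and $k$ are disjoint, because their shadows are. Applying Lemma~\ref{lem:order}\eqref{item:order} to the path $[x,p]\cup[p,y]$ shows that $a'\cup b'$ is a chain in which $a'$ precedes $b'$.

\smallskip\noindent\emph{Removing one more curtain gives an $L$--chain.}
If $a'$ is empty then there is nothing to do. Otherwise, remove its last member $h_0$. Any other $h\in a'$ is separated by $h_0$ from every $k\in b'$, so a chain that meets $h$ and $k$ also meets $h_0$. Since $h$ and $h_0$ are $L$--separated, so are $h$ and $k$.

\smallskip
We have found an $L$--chain separating $x$ from $y$ with at least $|a|+|b|-3n-3$ members. Therefore
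\[
\dist_L(x,y)\,\ge\,|a|+|b|-3n-2\,=\,\dist_L(x,p)+\dist_L(p,y)-(3L+7). \qedhere
\]
\end{proof}

\section{The curtain model}\label{sec:model}

Let $C=10\mu$. Multiply the inequality of Theorem~\ref{ithm:reverse} by $\lambda_L$ and sum over $L$. Because $3L+7\le10L$, we obtain
\begin{equation}\label{eq:reverse}
\Dist(x,p)+\Dist(p,y)\,\le\,\Dist(x,y)+C
\quad\text{whenever $p$ is the point of $[p,y]$ that is $\dist$--closest to $x$.}
\end{equation}
Curtains play no further role.

\subsection{The four-point condition}

\begin{proposition}\label{prop:four_point}
For all $x,y,z,w\in X$ we have
\[
\Dist(x,y)+\Dist(z,w)\,\le\,\max\{\Dist(x,z)+\Dist(y,w),\ \Dist(x,w)+\Dist(y,z)\}+2C.
\]
\end{proposition}

\begin{proof}
Let $p$ and $q$ be the points of $[x,y]$ that are $\dist$--closest to $z$ and $w$, respectively. The statement is symmetric in $x$ and $y$, so we may assume that $q\in[x,p]$. Then $p$ is the point of $[p,x]$ closest to $z$ and, by convexity of $\dist(w,\cdot)$, it is also the point of $[p,y]$ closest to $w$. The triangle inequality and two applications of \eqref{eq:reverse} give
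\begin{align*}
\Dist(x,y)+\Dist(z,w)\,&\le\,\big(\Dist(z,p)+\Dist(p,x)\big)+\big(\Dist(w,p)+\Dist(p,y)\big)\\
&\le\,\Dist(z,x)+\Dist(w,y)+2C. \qedhere
\end{align*}
\end{proof}

\subsection{Rough geodesics}

A \emph{$(1,k)$--quasigeodesic} is a map from an interval that changes distances by at most $k$. Inequality~\eqref{eq:reverse} shows that $\Dist$ is almost additive along CAT(0) geodesics, so all that is left is to choose a parametrisation.

\begin{proposition}\label{prop:rough}
For every geodesic $\alpha:I\to X$ there is an increasing homeomorphism $\psi$ from $I$ to an interval such that $\alpha\circ\psi^{-1}$ is a $(1,22\mu)$--quasigeodesic of $\X$.
\end{proposition}

\begin{proof}
Assume that $0\in I$, and write $\rho(s,t)=\Dist(\alpha(s),\alpha(t))$. If $r\le s\le t$, then $\alpha(s)$ is the point of $\alpha[s,t]$ closest to $\alpha(r)$, so \eqref{eq:reverse} gives $0\le\rho(r,s)+\rho(s,t)-\rho(r,t)\le C$. Let $g(t)=\operatorname{sign}(t)\rho(0,t)$. Applying the previous inequality to $0,s,t$, arranged in increasing order, we get
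\begin{equation}\label{eq:g}
|g(t)-g(s)-\rho(s,t)|\,\le\,C \qquad\text{for all }s\le t.
\end{equation}
Together with Lemma~\ref{lem:metric}, this yields $-C\le g(t)-g(s)\le\mu(t-s)+\mu+C$ for $s\le t$. Hence the function
\[
\varphi(t)=\sup_{s\in I}\big(g(s)-\mu\max\{s-t,0\}\big)
\]
satisfies $g\le\varphi\le g+\mu+C$. As a supremum of nondecreasing $\mu$--Lipschitz functions, it is nondecreasing and continuous. Thus $\psi=\varphi+\frac\mu2\tanh$ is an increasing homeomorphism onto its image, and $\psi-g$ takes values in an interval of length $2\mu+C$. By \eqref{eq:g}, for all $s\le t$ we have
\[
|\psi(t)-\psi(s)-\rho(s,t)|\,\le\,2\mu+2C\,=\,22\mu. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:main}]
The three items are Proposition~\ref{prop:four_point}, Proposition~\ref{prop:rough}, and Lemma~\ref{lem:metric}. For the final sentence we must check that $\X$ is \emph{weakly roughly geodesic}: there is a constant $K$ such that for all $x,y$ and all $r\in[0,\Dist(x,y)]$, some point $z$ has $\Dist(x,z)\le r+K$ and $\Dist(z,y)\le\Dist(x,y)-r+K$. Proposition~\ref{prop:rough} provides a $(1,22\mu)$--quasigeodesic $\beta:[0,\ell]\to\X$ from $x$ to $y$. Since $\ell\le\Dist(x,y)+22\mu$, we can take $z=\beta(\min\{r,\ell\})$ and $K=44\mu$.
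\end{proof}

\begin{remark}
The point $p$ in the proof of Proposition~\ref{prop:four_point} is chosen using only the CAT(0) metric. By Theorem~\ref{ithm:reverse}, it lies between each two of $x,y,z$ up to an additive error of $3L+7$ in $\dist_L$, for every $L$ at once. Thus a common coarse centre for all the metrics $\dist_L$, whose existence is a key step in \cite[\S9.1]{PSZ}, is obtained simply by projecting one vertex of the triangle to the opposite side.
\end{remark}

\end{document}
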